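\documentclass[10pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\bar}{\overline}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
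\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\par}

\begin{document}

\title[Non-convex spherical spin glasses: a short proof]{A short proof of the free energy formula for \\ non-convex multi-species spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Mourrat showed that the limit free energy of a multi-species spherical spin glass with external fields is given by a Hopf formula, whether or not the covariance function is convex. We give a short proof of their theorem, without cavity computations, ultrametricity, or stochastic calculus. One integration by parts shows that the overlaps at two consecutive levels of the enriched model are almost uncorrelated. Since they are also close to each other, they concentrate. Both bounds on the free energy then follow from a single interpolation.
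\end{abstract}

\maketitle

\section{Introduction}
\label{s.introduction}

This paper gives a short proof of the formula of Chen and Mourrat \cite{chen2026spherical} for the limit free energy of multi-species spherical spin glasses. We start with the model, in their notation. Fix a finite set $\sS$ of species. For each $N$, split $\{1,\ldots,N\}$ into sets $(I_{N,s})_{s\in\sS}$, and assume that the proportions $\lambda_N:=(|I_{N,s}|/N)_{s\in\sS}$ converge to some $\lambda_\infty\in(0,1]^\sS$. For $\sigma\in\R^N$, let $\sigma^{(s)}\in\R^N$ be obtained by setting to zero the coordinates outside $I_{N,s}$. The overlap and the configuration space are
\begin{equation*}
R_N(\sigma,\sigma'):=\big(N^{-1}\sigma^{(s)}\cdot\sigma'\big)_{s\in\sS},
\qquad
\Sigma_N:=\big\{\sigma\in\R^N:R_N(\sigma,\sigma)=\lambda_N\big\},
\end{equation*}
and $P_N$ is the uniform probability measure on the product of spheres $\Sigma_N$. The Hamiltonian $H_N$ is a centered Gaussian field with
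\begin{equation}
\label{e.xi}
\E[H_N(\sigma)H_N(\sigma')]=N\xi(R_N(\sigma,\sigma')),
\qquad
\xi(x)=\sum_{n\ge1}\ \sum_{s_1,\ldots,s_n\in\sS}\beta^2_{s_1,\ldots,s_n}x_{s_1}\cdots x_{s_n},
\end{equation}
where the series converges absolutely on $\R^\sS$. The function $\xi$ need not be convex. Given external fields $(h^s)_{s\in\sS}\in\R^\sS$, let $\mathbf h\in\R^N$ be the vector equal to $h^s$ on $I_{N,s}$. The free energy at $t\ge0$ is
\begin{equation}
\label{e.FN.0}
\bar F_N(t,0):=-\frac1N\E\log\int\exp\big(\sqrt{2t}H_N(\sigma)-Nt\xi(\lambda_N)+\mathbf h\cdot\sigma\big)P_N(\d\sigma).
\end{equation}

For $r\in[1,\infty]$, let $\cQ_r^\sS$ be the cone of paths $q=(q^s)_{s\in\sS}\in L^r([0,1);\R^\sS)$ whose components are nonnegative, nondecreasing and right-continuous. We give $\R^\sS$ the Euclidean norm, and write $\la\cdot,\cdot\ra$ for the scalar product of $\cH:=L^2([0,1);\R^\sS)$. The set
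\begin{equation*}
K:=\big\{p\in\cQ_\infty^\sS:p^s\le\lambda_{\infty,s}\text{ for every }s\in\sS\big\}
\end{equation*}
is convex, and it is compact in $\cH$ by Helly's theorem. Adding a hierarchical random field to the model extends \eqref{e.FN.0} to a function $\bar F_N(t,q)$ of $q\in\cQ_1^\sS$, see \eqref{e.FN}. We set
\begin{equation}
\label{e.psi.J}
\psi(q):=\lim_{N\to\infty}\bar F_N(0,q),
\qquad
\cJ_{t,q}(q',p):=\psi(q')+\la q-q',p\ra+t\int_0^1\xi(p).
\end{equation}
The existence of the limit is part of Proposition~\ref{p.initial}.

\begin{theorem}[{\cite[Theorem~1.1]{chen2026spherical}}]
\label{t.main}
Let $t\ge0$ and $q\in\cQ_2^\sS$. Then
\begin{equation}
\label{e.main}
\lim_{N\to\infty}\bar F_N(t,q)=f(t,q):=\sup_{p\in K}\ \inf_{q'\in\cQ_\infty^\sS}\ \cJ_{t,q}(q',p).
\end{equation}
The function $f$ is the Lipschitz viscosity solution of
\begin{equation}
\label{e.hj}
\dr_tf-\int_0^1\xi(\dr_qf)=0\quad\text{on }\R_+\times\cQ_2^\sS,
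\qquad f(0,\cdot)=\psi.
\end{equation}
\end{theorem}

For one species, the limit of \eqref{e.FN.0} was predicted in \cite{crisanti1992spherical} and established in \cite{tal.sph,chen2013aizenman}. Several species with convex $\xi$ were treated in \cite{bates2022free}, and particular non-convex models in \cite{aufchebi,bailee,subag2023tap2}. The proof of Theorem~\ref{t.main} in \cite{chen2026spherical} adapts a strategy developed for Ising spins in \cite{chen2026ising}. It takes the lower bound on $\bar F_N$ from \cite{mourrat2021nonconvex,mourrat2023free}, and it obtains the upper bound from a long cavity computation on the sphere. Both halves rest on the Ghirlanda--Guerra identities, ultrametricity and synchronization \cite{pan,pan.multi}.

Another method has appeared since then. Aronow and Lopatto \cite{aronow2026} observed that the disorder has a log-concave law once we condition on the sampled configuration. The Brascamp--Lieb inequality therefore applies, and a transitive symmetry removes the conditioning. Ho \cite{ho2026convergence} used these ideas to prove convergence of the free energy of non-convex vector models. Boursier and Mourrat \cite{boursier2026} and Chen, Ho and Issa \cite{chen2026vector} deduced that a constrained free energy solves the equation in \eqref{e.hj} up to a uniformly small error, and identified the limit for Ising spins and for product measures respectively. These two papers work with an $N$-dimensional Parisi equation and its diffusion. They pass to the limit through the theory of viscosity solutions or, in one version of \cite{chen2026vector}, by proving that the free energy is jointly convex in $(t,q)$. The recent preprint \cite{interpolation2026} approaches non-convex models by interpolation. It proves concentration of the overlap under a field with finitely many levels, for compact spin spaces, again by conditioning on the sampled configuration. It is close in spirit to Sections~\ref{s.concentration} and~\ref{s.interpolation} below. We have not compared the two arguments in detail, and we claim no priority for what they share.

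We take from \cite{aronow2026,boursier2026,chen2026vector} the use of log-concavity and symmetry, and the aim of proving an approximate equation with a uniform error. Two arguments make the proof short.

The first concerns the overlap. We work with $k$ equally spaced levels, and we apply the Brascamp--Lieb inequality to linear functions only. Let $Y_j$ be the overlap, within one species, between the sampled configuration and its conditional mean at level $j$. Moving the field at level $j$ while keeping all other levels fixed, we find that $Y_j$ and $Y_{j+1}$ are almost uncorrelated. Their mean squared distance is at most the increment $\sfp_{j+1}-\sfp_j$ of their means. Hence the variance of $Y_j$ is essentially bounded by this increment, and the increments sum to at most one.

The second concerns the passage to the limit. For each $p\in K$, we run an adaptive interpolation, in the sense of Barbier and Macris \cite{barbier2019adaptive}, whose velocity is a secant slope of $\xi$. It produces a path $\Gamma_N(p)$ with
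\begin{equation*}
\bar F_N(t,q)\simeq\cJ_{t,q}(\Gamma_N(p),p)\qquad\text{for every }p\in K.
\end{equation*}
The lower bound in \eqref{e.main} is then immediate. For the upper bound, a fixed point theorem provides $p$ such that $\Gamma_N(p)$ minimizes $\cJ_{t,q}(\cdot,p)$. Convexity is needed only at $t=0$, where it can be read from an explicit formula, and viscosity solutions play no part in the proof of \eqref{e.main}.

Besides textbook analysis, the proof of \eqref{e.main} relies on two standard facts attached to the definition of $\bar F_N$, namely \eqref{e.lipschitz} and \eqref{e.cascade}, on the Brascamp--Lieb inequality, and on the Kakutani--Fan--Glicksberg theorem. We check directly that $f$ solves \eqref{e.hj}. As in \cite{chen2026spherical}, the uniqueness of the solution is quoted from \cite{chen2022hamilton}.

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{s.enriched} sets up the enriched model and computes $\psi$. The overlap estimate is proved in Section~\ref{s.concentration}, and the formula \eqref{e.main} in Section~\ref{s.interpolation}. Section~\ref{s.hj} deals with the equation \eqref{e.hj}.

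\section{Enriched model and initial condition}
\label{s.enriched}

This section reduces the enriched free energy to a finite-dimensional Gaussian recursion and computes its derivatives. It ends with the existence and convexity of $\psi$.

\subsection{Definition and first reductions}
\label{s.definition}

Let $\mathfrak R$ be a Poisson--Dirichlet cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$, see \cite[Section~4]{chen2025free}. Let $q\in\cQ_\infty^\sS$, with $q(1):=q(1^-)$. Given $\mathfrak R$, let $w^q(\alpha)\in\R^N$ be a centered Gaussian field with independent coordinates, those in $I_{N,s}$ having covariance $q^s(\alpha\wedge\alpha')$. These objects are independent of $H_N$. The enriched free energy is
\begin{multline}
\label{e.FN}
\bar F_N(t,q):=t\xi(\lambda_N)+q(1)\cdot\lambda_N\\
-\frac1N\E\log\iint\exp\big(\sqrt{2t}H_N(\sigma)+(\sqrt2w^q(\alpha)+\mathbf h)\cdot\sigma\big)P_N(\d\sigma)\mathfrak R(\d\alpha).
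\end{multline}
It is extended to $q\in\cQ_1^\sS$ by means of the estimate
\begin{equation}
\label{e.lipschitz}
|\bar F_N(t,q)-\bar F_N(t,q')|\le|q-q'|_{L^1}
\end{equation}
of \cite[Proposition~5.1]{chen2025free}, which uses only that $|R_N|\le1$ on the support of $P_N$.

\subsubsection*{Polynomial covariance}
Let $\xi_d$ be the sum of the terms of degree at most $d$ in \eqref{e.xi}, and write $H_N$ as a sum of independent fields associated with $\xi_d$ and $\xi-\xi_d$. By Jensen's inequality, used once in each direction, the second field increases the expected logarithm in \eqref{e.FN} by an amount between $0$ and $Nt(\xi-\xi_d)(\lambda_N)$. Since $\psi$ does not depend on $\xi$, replacing $\xi$ by $\xi_d$ changes each of $\bar F_N(t,q)$ and $f(t,q)$ by at most $t(\xi-\xi_d)(1,\ldots,1)$, which vanishes as $d\to\infty$. \emph{Until the end of Section~\ref{s.interpolation}, we therefore assume that $\xi$ is a polynomial.} We can then write
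\begin{equation*}
H_N(\sigma)=g\cdot\Phi(\sigma),
\qquad
\Phi(\sigma):=\bigoplus_{n\le d}\ \bigoplus_{s_1,\ldots,s_n}\beta_{s_1,\ldots,s_n}N^{\frac{1-n}2}\sigma^{(s_1)}\otimes\cdots\otimes\sigma^{(s_n)},
\end{equation*}
where $g$ is a standard Gaussian vector in a finite direct sum $E$ of tensor powers of $\R^N$. Indeed, $\Phi(\sigma)\cdot\Phi(\sigma')=N\xi(R_N(\sigma,\sigma'))$. We set $\widehat\sigma:=(\Phi(\sigma),\sigma)\in E\times\R^N$. Let $G$ be the product over $s$ of the orthogonal groups of $\R^{I_{N,s}}$. It acts transitively on $\Sigma_N$. It also acts orthogonally on $E$ through tensor powers, and $\Phi$ commutes with these actions.

\subsubsection*{Finite-step paths}
Let $\cH_k\subseteq\cH$ be the space of paths $q$ that take a constant value $q_j$ on $[\frac{j-1}k,\frac jk)$ for $1\le j\le k$, and let $\Pi_k$ be the orthogonal projection onto $\cH_k$. We work in the open convex cone
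\begin{equation*}
\cC_k:=\big\{q\in\cH_k:0<q_1^s<\cdots<q_k^s\text{ for every }s\in\sS\big\}.
\end{equation*}
For $q\in\cQ_r^\sS$ with $r\in\{1,2\}$, let $q^{[k]}$ be obtained by adding $j/k^2$ to each component of the $j$-th value of $\Pi_kq$. Then
\begin{equation}
\label{e.density}
q^{[k]}\in\cC_k\qquad\text{and}\qquad\lim_{k\to\infty}|q^{[k]}-q|_{L^r}=0.
\end{equation}

Fix $t\ge0$ and $q\in\cC_k$, and let $z_1,\ldots,z_k$ be independent standard Gaussian vectors in $\R^N$, independent of $g$. With the convention $q_0^s:=-(h^s)^2/2$, we define, for $1\le j\le k$,
\begin{equation*}
\Delta_j^s:=q_j^s-q_{j-1}^s,
\qquad
y_j:=\sum_{i\le j}\sum_{s\in\sS}\sqrt{2\Delta_i^s}\,z_i^{(s)},
\qquad
v_j:=(\sqrt{2t}\,g,y_j).
\end{equation*}
For $v=(x,y)\in E\times\R^N$ and $1\le j<k$, let
\begin{equation}
\label{e.recursion}
X_k(v):=\log\int e^{v\cdot\widehat\sigma}P_N(\d\sigma),
\qquad
X_j(v):=\frac kj\log\E\exp\Big(\frac jkX_{j+1}(v+v_{j+1}-v_j)\Big).
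\end{equation}
Each $X_j$ is convex, $G$-invariant, $\sqrt N$-Lipschitz in $y$, and smooth with bounded derivatives of every positive order. These properties hold for $X_k$ and pass through the recursion, by H\"older's inequality in the case of convexity. They justify the differentiations and integrations by parts below.

The recursive formula for cascades (\cite[Theorem~2.9]{pan} together with \cite[Proposition~4.6]{chen2025free}), applied conditionally on $g$, states that
\begin{equation}
\label{e.cascade}
\bar F_N(t,q)=t\xi(\lambda_N)+q_k\cdot\lambda_N-\frac1N\E X_1\Big(\sqrt{2t}\,g,\ \mathbf h+\sum_{s\in\sS}\sqrt{2q_1^s}\,z_1^{(s)}\Big).
\end{equation}
Cascades will not appear again. We restore the symmetry broken by $\mathbf h$ by working with
\begin{equation}
\label{e.F.symmetric}
F_N(t,q):=t\xi(\lambda_N)+q_k\cdot\lambda_N-\frac1N\E X_1(v_1),
\end{equation}
in which the external field has become Gaussian through our choice of $q_0$. This is a familiar device for spherical models; for the corresponding identity in the limit, see \cite[Remark~2.8]{chen2026convex}.

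\begin{lemma}[External field]
\label{l.field}
On $\R_+\times\cC_k$, we have $|\bar F_N-F_N|\le\sqrt{2/N}\sum_s|h^s|$.
\end{lemma}

\begin{proof}
Let $A(u)$ be the expectation in \eqref{e.cascade} with $\mathbf h$ replaced by $u\in\R^N$. This function is $G$-invariant and $\sqrt N$-Lipschitz, so $|A(u)-A(\mathbf h)|\le\sqrt N\sum_s\big||u^{(s)}|-|\mathbf h^{(s)}|\big|$. Moreover, $\E X_1(v_1)=\E A(\sum_sh^sz_1^{(s)})$. To conclude, note that a standard Gaussian vector $z$ in $\R^n$ satisfies
\begin{equation}
\label{e.norm}
\E\big||z|-\sqrt n\big|\le n^{-1/2}\,\E\big||z|^2-n\big|\le\sqrt2,
\end{equation}
and apply this with $n=|I_{N,s}|$.
\end{proof}

\subsection{The tilted measure and the derivatives of the free energy}
\label{s.tilted}

Under $\P$, let $\sigma$ have law $P_N$ and be independent of $(g,z_1,\ldots,z_k)$. Let $\cF_j$ be generated by $(g,z_1,\ldots,z_j)$, and let $\bP$ be the measure whose density with respect to $\P$ is
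\begin{equation}
\label{e.rho}
\rho:=\exp\Big(v_k\cdot\widehat\sigma-\frac1k\sum_{j=1}^kX_j(v_j)\Big)
=e^{v_k\cdot\widehat\sigma-X_k(v_k)}\prod_{j=1}^{k-1}e^{\frac jk(X_{j+1}(v_{j+1})-X_j(v_j))}.
\end{equation}
By \eqref{e.recursion}, $\bP$ is a probability measure that agrees with $\P$ on $\cF_1$. The $j$-th factor of the product is the conditional density of $z_{j+1}$ given $\cF_j$, and the factor in front is that of $\sigma$ given $\cF_k$. We write $\bE$, $\Var$, $\Cov$ for expectation, variance and covariance under $\bP$, with a subscript $j$ when we condition on $\cF_j$.

Differentiating \eqref{e.recursion} gives $\nabla X_k(v_k)=\bE_k\widehat\sigma$ and $\nabla^2X_k(v_k)=\Cov_k(\widehat\sigma)$, and, for $j<k$,
\begin{align*}
\nabla X_j(v_j)&=\bE_j\nabla X_{j+1}(v_{j+1}),\\
\nabla^2X_j(v_j)&=\bE_j\nabla^2X_{j+1}(v_{j+1})+\frac jk\Cov_j\big(\nabla X_{j+1}(v_{j+1})\big).
\end{align*}
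By downward induction and the law of total covariance, we obtain
\begin{equation}
\label{e.gradient.hessian}
\nabla X_j(v_j)=\bE_j\widehat\sigma
\qquad\text{and}\qquad
\nabla^2X_j(v_j)\ge\frac1k\Cov_j(\widehat\sigma),
\end{equation}
the inequality being between symmetric matrices. Set
\begin{equation*}
M_j:=\bE_j\sigma=\nabla_yX_j(v_j),
\qquad
\sfp_j^s:=\frac1N\bE|M_j^{(s)}|^2.
\end{equation*}
Since $(M_j)$ is a martingale, the path $\sfp\in\cH_k$ satisfies
\begin{equation}
\label{e.p.monotone}
0\le\sfp_1^s\le\cdots\le\sfp_k^s\le\lambda_{N,s}.
\end{equation}
Finally, given $\cF_k$ and $\sigma$, sample $\tau_j$ from the conditional law of $\sigma$ given $\cF_j$. The overlap at level $j$ is $R_j=(R_j^s)_{s\in\sS}:=R_N(\sigma,\tau_j)$. Its mean is $\sfp_j$.

\begin{lemma}[Derivatives]
\label{l.derivatives}
The function $F_N$ is smooth in $(\sqrt t,q)\in\R_+\times\cC_k$. With $\dr_qF_N\in\cH_k$ denoting its gradient for the scalar product $\la\cdot,\cdot\ra$, we have
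\begin{equation*}
\dr_qF_N(t,q)=\sfp
\qquad\text{and, for }t>0,\qquad
\dr_tF_N(t,q)=\frac1k\sum_{j=1}^k\bE\,\xi(R_j).
\end{equation*}
\end{lemma}

\begin{proof}
The quantity $\E X_1(v_1)$ is a smooth function of the amplitudes $\sqrt{2t}$ and $\sqrt{2\Delta_i^s}$. If $a$ is one of them, then \eqref{e.recursion} gives $\frac{\d}{\d a}[X_j(v_j)]=\bE_j\frac{\d}{\d a}[X_{j+1}(v_{j+1})]$, and therefore $\dr_a\E X_1(v_1)=\bE[\widehat\sigma\cdot\dr_av_k]$. For $a=\sqrt{2\Delta_i^s}$, this is $\bE[\sigma^{(s)}\cdot z_i]$, which equals $\bE[\sigma^{(s)}\cdot\nabla_{z_i}\log\rho]$ by Gaussian integration by parts. Dividing by $a$, we get
\begin{equation}
\label{e.derivative.Delta}
\dr_{\Delta_i^s}\E X_1(v_1)=\bE\Big[\sigma^{(s)}\cdot\Big(\sigma-\frac1k\sum_{j\ge i}M_j\Big)\Big]=N\lambda_{N,s}-\frac Nk\sum_{j\ge i}\sfp_j^s.
\end{equation}
Thus $\dr_{\Delta_i^s}F_N=\frac1k\sum_{j\ge i}\sfp_j^s$, which is the first identity. For $a=\sqrt{2t}$, integrating by parts in $g$ gives in the same way
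\begin{equation*}
\dr_t\E X_1(v_1)=\bE\Big[\Phi(\sigma)\cdot\Big(\Phi(\sigma)-\frac1k\sum_{j=1}^k\bE_j\Phi(\sigma)\Big)\Big]=N\xi(\lambda_N)-\frac Nk\sum_{j=1}^k\bE\,\xi(R_j).\qedhere
\end{equation*}
\end{proof}

\subsection{The initial condition}
\label{s.initial}

The next proposition is known, and we prove it for completeness. The comparison with a Gaussian model goes back to \cite[Section~3]{tal.sph}, and the convexity argument is that of \cite[Section~2]{chen2026spherical}.

\begin{proposition}[Existence and convexity of $\psi$]
\label{p.initial}
The functions $\bar F_N(0,\cdot)$ converge, uniformly on compact subsets of $\cQ_1^\sS$, to a convex function $\psi$ that is $1$-Lipschitz for the $L^1$ norm.
\end{proposition}

\begin{proof}
By \eqref{e.lipschitz}, \eqref{e.density} and Lemma~\ref{l.field}, it suffices to show that $F_N(0,\cdot)$ converges pointwise on $\cC_k$ to a convex function. The function $X_k(0,y)$ is a sum over $s$ of functions of $y^{(s)}$, and the recursion acts on each term separately. Hence $\psi$ will be the sum of the one-species limits with weights $\lambda_{\infty,s}$, and we may assume that there is one species. We drop the index $s$.

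\step{Step 1: The Gaussian model.}
Fix $\bar y\in\R^N$ with $|\bar y|^2=2N\Delta_1$. For a positive function $Z$ on $\R^N$, let $\|Z\|$ be the value of $e^{X_1(\bar y)}$ when the recursion \eqref{e.recursion}, in the variable $y$ alone, is started from $X_k=\log Z$. This quantity is monotone in $Z$ and positively homogeneous. Since $e^{X_j/k}$ is an $L^j$ norm of $e^{X_{j+1}/k}$, and $(Z+Z')^{1/k}\le Z^{1/k}+Z'^{1/k}$, Minkowski's inequality gives
\begin{equation}
\label{e.minkowski}
\|Z+Z'\|^{1/k}\le\|Z\|^{1/k}+\|Z'\|^{1/k}.
\end{equation}
Let $\Lambda(y):=\int\cosh(y\cdot\sigma)P_N(\d\sigma)=e^{X_k(0,y)}$. As $X_1(0,\cdot)$ is radial and $\sqrt N$-Lipschitz, \eqref{e.norm} yields
\begin{equation}
\label{e.root}
\E X_1(v_1)=\log\|\Lambda\|+O(\sqrt N).
\end{equation}
We compare $\Lambda$ with the functions defined for $b>0$ by
\begin{equation}
\label{e.Zb}
Z_b(y):=(2\pi e)^{-\frac N2}\int_{\R^N}e^{y\cdot x-\frac b2(|x|^2-N)}\d x=\exp\Big(\frac{|y|^2}{2b}+\frac N2(b-1-\log b)\Big).
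\end{equation}
Put $c_k:=b$ and $c_j:=c_{j+1}-\frac{2j}k\Delta_{j+1}$, and consider the open half-line of those $b$ for which $c_1>0$. A Gaussian integral shows that step $j$ of the recursion maps $\frac{|y|^2}{2c_{j+1}}$ to $\frac{|y|^2}{2c_j}+\frac{Nk}{2j}\log\frac{c_{j+1}}{c_j}$. Therefore
\begin{equation*}
\|Z_b\|=e^{NW(b)},
\qquad
W(b):=\frac{\Delta_1}{c_1}+\sum_{j=1}^{k-1}\frac k{2j}\log\frac{c_{j+1}}{c_j}+\frac{b-1-\log b}2.
\end{equation*}
Since $W(b)\ge\frac12(c_1-1-\log c_1)$, the function $W$ attains its minimum on the half-line. From now on, $b$ is a minimizer, so that $W'(b)=0$.

\step{Step 2: Restriction to a shell.}
For $\delta\in(0,\frac12)$, define $Z_b^\delta$ by restricting the integral in \eqref{e.Zb} to the shell $\big||x|^2-N\big|\le\delta N$. For small $\theta>0$,
\begin{equation*}
Z_b^\delta\le Z_b\le Z_b^\delta+e^{-N\theta\delta/2}(Z_{b-\theta}+Z_{b+\theta}).
\end{equation*}
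Since $W'(b)=0$, we can fix $\theta$ with $W(b\pm\theta)<W(b)+\theta\delta/2$. Then \eqref{e.minkowski} implies that $\frac1N\log\|Z_b^\delta\|\to W(b)$. Let $\omega_N$ be the volume of the shell times $(2\pi e)^{-N/2}$, so that $\frac1N\log\omega_N\to\frac12\log(1+\delta)$ by Stirling's formula. As $\Lambda$ increases along rays, polar coordinates give
\begin{equation*}
\omega_Ne^{-Nb\delta/2}\Lambda(\sqrt{1-\delta}\,y)\le Z_b^\delta(y)\le\omega_Ne^{Nb\delta/2}\Lambda(\sqrt{1+\delta}\,y).
\end{equation*}
Replacing $\Lambda$ by $\Lambda(\sqrt{1\pm\delta}\,\cdot)$ amounts to multiplying every $\Delta_i$ by $1\pm\delta$. The identity \eqref{e.derivative.Delta} holds for all positive values of the $\Delta_i$, and its right side lies in $[0,N]$. By \eqref{e.root}, this replacement thus changes $\log\|\Lambda\|$ by $O(\delta N+\sqrt N)$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}
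\label{e.psi.formula}
\lim_{N\to\infty}F_N(0,q)=q_k-\min W.
\end{equation}

\step{Step 3: Convexity.}
We minimize over $c_1\in(0,\infty)$ instead of $b$. For fixed $c_1$, the quantities $\Delta_1,c_2,\ldots,c_k$ are affine in $q$, so that
\begin{equation*}
W=\frac{\Delta_1}{c_1}-\frac k2\log c_1+\frac{c_k-1}2+\sum_{j=2}^k\frac k{2j(j-1)}\log c_j
\end{equation*}
is concave in $q$. The right side of \eqref{e.psi.formula} is therefore a supremum of convex functions.
\end{proof}

\begin{corollary}[Subgradients]
\label{c.subgradient}
For every $q\in\cQ_2^\sS$, the convex set
\begin{equation*}
\dr\psi(q):=\big\{p\in K:\psi(q')\ge\psi(q)+\la p,q'-q\ra\text{ for every }q'\in\cQ_2^\sS\big\}
\end{equation*}
is nonempty.
\end{corollary}

\begin{proof}
For $\kappa\in\cH$, let $S(\kappa):=\max_{p\in K}\la p,\kappa\ra$. We have
\begin{equation}
\label{e.support}
\psi(q')-\psi(q)\le S(q'-q)\qquad\text{for every }q,q'\in\cQ_2^\sS.
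\end{equation}
For $q,q'\in\cC_k$, this follows from the mean value theorem for $F_N(0,\cdot)$, Lemma~\ref{l.derivatives} and \eqref{e.p.monotone}, upon letting $N\to\infty$. The general case follows by \eqref{e.density}. Now set $\widetilde\psi(\kappa):=\inf_{q\in\cQ_2^\sS}\{\psi(q)+S(\kappa-q)\}$. This function is convex on $\cH$, and it agrees with $\psi$ on $\cQ_2^\sS$ by \eqref{e.support}. It satisfies $\widetilde\psi(\kappa+\kappa')\le\widetilde\psi(\kappa)+S(\kappa')$, so it is finite and Lipschitz, and it has a subgradient $p\in\cH$ at $q$. The same inequality gives $\la p,\cdot\ra\le S$. Hence $p$ belongs to the closed convex set $K$.
\end{proof}

\section{Concentration of the overlap}
\label{s.concentration}

We now prove the main estimate, and deduce that $F_N$ almost solves the equation in \eqref{e.hj}. We use the following case of the Brascamp--Lieb inequality \cite[Theorem~4.1]{brascamp1976}. If a random vector $\zeta$ in $\R^n$ has density $e^{-V}$ with respect to the standard Gaussian measure, with $V$ smooth and convex, then the variance of $u\cdot\zeta$ is at most $|u|^2$ for every $u\in\R^n$.

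\begin{proposition}[Variance of the overlap]
\label{p.concentration}
Let $t\ge0$, $q\in\cC_k$, and $0<\eps\le\min_{i,s}\Delta_i^s$. For every $s\in\sS$ and $1\le j<k$, we have
\begin{equation*}
\Var(R_j^s)\le3\big(\sfp_{j+1}^s-\sfp_j^s\big)+\frac{3k^2}{N\eps}.
\end{equation*}
\end{proposition}

\begin{proof}
Write $a_i:=\sqrt{2\Delta_i^s}$, and set
\begin{equation*}
Y_i:=\frac1N\sigma^{(s)}\cdot M_i,
\qquad
L:=\frac kN\,\sigma^{(s)}\cdot\Big(\frac{z_j}{a_j}-\frac{z_{j+1}}{a_{j+1}}\Big).
\end{equation*}

\step{Step 1: The variance of $L$.}
For fixed $\sigma$, the function $-\log\rho$ in \eqref{e.rho} is convex in $(g,z_1,\ldots,z_k)$, and $L$ is linear in these variables. The Brascamp--Lieb inequality gives $\Var(L\mid\sigma)\le k^2N^{-1}(a_j^{-2}+a_{j+1}^{-2})$. Both $\rho$ and $L$ are invariant under the simultaneous action of $G$ on $(g,z_1,\ldots,z_k,\sigma)$. Hence $\bE[L\mid\sigma]$ is a $G$-invariant function on $\Sigma_N$, that is, a constant. It follows that
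\begin{equation}
\label{e.var.L}
\Var(L)\le\frac{k^2}{N\eps}.
\end{equation}

\step{Step 2: Moving one level.}
Consider the differential operator
\begin{equation*}
D:=\frac kN\,\sigma^{(s)}\cdot\Big(\frac1{a_j}\nabla_{z_j}-\frac1{a_{j+1}}\nabla_{z_{j+1}}\Big).
\end{equation*}
It satisfies $Dy_j=\frac kN\sigma^{(s)}$ and $Dy_i=0$ for every $i\ne j$. Since $j<k$ and $M_i=\nabla_yX_i(v_i)$, we get
\begin{equation}
\label{e.D}
D\log\rho=-Y_j,
\qquad
DY_{j+1}=0,
\qquad
DY_j=\frac k{N^2}\,\sigma^{(s)}\cdot\nabla_y^2X_j(v_j)\,\sigma^{(s)}.
\end{equation}
For $U\in\{1,Y_j,Y_{j+1}\}$, Gaussian integration by parts gives $\E[D(U\rho)]=\E[LU\rho]$, which reads $\bE[DU]=\bE[U(Y_j+L)]$. The case $U=1$ shows that $Y_j+L$ is centered, and so
\begin{equation}
\label{e.ibp}
\bE[DU]=\Cov(U,Y_j+L).
\end{equation}

\step{Step 3: The choice $U=Y_{j+1}$.}
By \eqref{e.D} and \eqref{e.ibp}, we have $\Cov(Y_{j+1},Y_j)=-\Cov(Y_{j+1},L)$. Therefore
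\begin{equation*}
\Var(Y_{j+1}-Y_j)=\Var(Y_j)+\Var(Y_{j+1})+2\Cov(Y_{j+1},L)\ge\Var(Y_j)-\Var(L).
\end{equation*}
By the Cauchy--Schwarz inequality and the martingale property, the left side is at most $N^{-1}\bE|M_{j+1}^{(s)}-M_j^{(s)}|^2=\sfp_{j+1}^s-\sfp_j^s$. Thus
\begin{equation}
\label{e.var.Y}
\Var(Y_j)\le\sfp_{j+1}^s-\sfp_j^s+\Var(L).
\end{equation}

\step{Step 4: The choice $U=Y_j$.}
Given $\cF_k$ and $\sigma$, the overlap $R_j^s$ has mean $Y_j$ and variance $N^{-2}\sigma^{(s)}\cdot\Cov_j(\sigma)\,\sigma^{(s)}$. This variance is at most $DY_j$, by \eqref{e.gradient.hessian} and \eqref{e.D}. Using \eqref{e.ibp}, we obtain
\begin{equation*}
\Var(R_j^s)\le\Var(Y_j)+\Cov(Y_j,Y_j+L)\le\frac52\Var(Y_j)+\frac12\Var(L).
\end{equation*}
The result follows from \eqref{e.var.L} and \eqref{e.var.Y}.
\end{proof}

From now on, $C$ denotes a constant that depends only on $\xi$ and $|\sS|$.

\begin{corollary}[Approximate equation]
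\label{c.equation}
For $t>0$, and $q$ and $\eps$ as in Proposition~\ref{p.concentration}, we have
\begin{equation*}
\Big|\dr_tF_N(t,q)-\int_0^1\xi\big(\dr_qF_N(t,q)\big)\Big|\le C\Big(\frac1k+\frac{k^2}{N\eps}\Big).
\end{equation*}
\end{corollary}

\begin{proof}
By Lemma~\ref{l.derivatives}, the left side is $\frac1k\big|\sum_j(\bE\xi(R_j)-\xi(\bE R_j))\big|$. By Taylor's formula, this is at most $\frac Ck\sum_{j,s}\Var(R_j^s)$. We bound the variances with $j=k$ by $1$ and the others by Proposition~\ref{p.concentration}. The increments of $\sfp^s$ sum to at most $1$, by \eqref{e.p.monotone}.
\end{proof}

\section{Interpolation and identification of the limit}
\label{s.interpolation}

In this section, we prove \eqref{e.main}. The difference between two classical solutions of a Hamilton--Jacobi equation solves a linear transport equation, whose velocity is a secant slope of the nonlinearity. We apply this standard observation to $F_N$ and to the affine solution $\la p,q\ra+t\int_0^1\xi(p)$, and follow the flow back to time zero.

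\begin{proposition}[Interpolation]
\label{p.interpolation}
Let $t\ge0$ and $q\in\cC_k$. There exist continuous maps $\Gamma_N:K\to\cC_k$ such that
\begin{equation}
\label{e.interpolation}
\limsup_{N\to\infty}\ \sup_{p\in K}\big|\bar F_N(t,q)-\cJ_{t,q}(\Gamma_N(p),p)\big|\le\frac{Ct}k.
\end{equation}
\end{proposition}

\begin{proof}
For $a,b\in[0,1]^\sS$, define
\begin{equation}
\label{e.secant}
B(a,b):=\int_0^1\nabla\xi\big((1-\theta)a+\theta b\big)\d\theta,
\qquad\text{so that}\qquad
B(a,b)\cdot(b-a)=\xi(b)-\xi(a).
\end{equation}
Since $\xi$ has nonnegative coefficients, the components of $B$ are nonnegative and nondecreasing in every variable. For $p\in K$, write $\bar p:=\Pi_kp$, and consider the differential equation in $\cC_k$
\begin{equation}
\label{e.ode}
\gamma(0)=q,
\qquad
\gamma'(r)=B\big(\bar p,\dr_qF_N(t-r,\gamma(r))\big),\qquad0\le r\le t,
\end{equation}
where $B$ is applied to paths pointwise.

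\step{Step 1: The flow stays in the cone.}
By Lemma~\ref{l.derivatives}, the right side of \eqref{e.ode} is continuous, and it is locally Lipschitz in $(\bar p,\gamma)$ uniformly over $r$. By \eqref{e.p.monotone}, it is a nonnegative nondecreasing path bounded by $C$. A solution therefore stays in
\begin{equation*}
\mathcal A:=\big\{q+\kappa:\kappa\in\cH_k\cap\cQ_\infty^\sS,\ |\kappa|_{L^\infty}\le Ct\big\},
\end{equation*}
a compact subset of $\cC_k$ that depends neither on $N$ nor on $p$. Hence \eqref{e.ode} has a unique solution on $[0,t]$, and $\Gamma_N(p):=\gamma(t)$ is continuous in $p$. On $\mathcal A$, all the increments $\Delta_i^s$ are bounded below by some $\eps>0$.

\step{Step 2: The free energy along the flow.}
By \eqref{e.secant}, for $r<t$,
\begin{align*}
\frac{\d}{\d r}\Big(F_N(t-r,\gamma(r))-\la\bar p,\gamma(r)\ra\Big)
&=-\dr_tF_N+\la\gamma'(r),\dr_qF_N-\bar p\ra\\
&=-\dr_tF_N+\int_0^1\xi(\dr_qF_N)-\int_0^1\xi(\bar p),
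\end{align*}
where the derivatives of $F_N$ are evaluated at $(t-r,\gamma(r))$. Integrating and using Corollary~\ref{c.equation}, we get
\begin{equation*}
\Big|F_N(t,q)-F_N(0,\gamma(t))-\la q-\gamma(t),\bar p\ra-t\int_0^1\xi(\bar p)\Big|\le Ct\Big(\frac1k+\frac{k^2}{N\eps}\Big).
\end{equation*}
We may replace $\bar p$ by $p$ in the scalar product, because $q-\gamma(t)\in\cH_k$. Doing so in the integral costs at most $Ct/k$, because the monotonicity of $p$ gives $|p-\bar p|_{L^1}\le1/k$. Finally, $F_N(t,q)-\bar F_N(t,q)\to0$, and $F_N(0,\cdot)\to\psi$ uniformly on $\mathcal A$, by Lemma~\ref{l.field} and Proposition~\ref{p.initial}.
\end{proof}

We recall the Kakutani--Fan--Glicksberg theorem \cite{glicksberg1952}. Let $T$ map each point of a nonempty compact convex subset $K$ of a Hilbert space to a nonempty convex subset of $K$. If the graph of $T$ is closed, then $p\in T(p)$ for some $p\in K$.

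\begin{proof}[Proof of \eqref{e.main}]
Suppose first that $q\in\cC_k$, and let $\delta_N$ be the supremum in \eqref{e.interpolation}. For every $p\in K$,
\begin{equation*}
\inf_{q'\in\cQ_\infty^\sS}\cJ_{t,q}(q',p)\le\cJ_{t,q}(\Gamma_N(p),p)\le\bar F_N(t,q)+\delta_N,
\end{equation*}
so that $f(t,q)\le\bar F_N(t,q)+\delta_N$.

For the converse bound, let $T(p):=\dr\psi(\Gamma_N(p))$. These sets are nonempty and convex by Corollary~\ref{c.subgradient}, and the graph of $T$ is closed because $\psi$ and $\Gamma_N$ are continuous. There is thus $p\in K$ with $p\in\dr\psi(\Gamma_N(p))$. This means that $\Gamma_N(p)$ minimizes $\psi-\la p,\cdot\ra$, and so
\begin{equation*}
\bar F_N(t,q)-\delta_N\le\cJ_{t,q}(\Gamma_N(p),p)=\inf_{q'\in\cQ_\infty^\sS}\cJ_{t,q}(q',p)\le f(t,q).
\end{equation*}

Now let $q\in\cQ_2^\sS$. The paths in $K$ are bounded by $1$, so $f(t,\cdot)$ is $1$-Lipschitz for the $L^1$ norm, as is $\bar F_N(t,\cdot)$. Applying the two bounds at $q^{[k]}$ gives
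\begin{equation*}
\limsup_{N\to\infty}|\bar F_N(t,q)-f(t,q)|\le\frac{Ct}k+2|q^{[k]}-q|_{L^1},
\end{equation*}
and the right side tends to zero as $k\to\infty$.
\end{proof}

\section{The Hamilton--Jacobi equation}
\label{s.hj}

It remains to show that $f$ is the viscosity solution of \eqref{e.hj}. This is an instance of the Hopf formula of \cite{chen2022hamilton}, and we verify it by the usual convex duality argument. We no longer assume that $\xi$ is a polynomial.

We first recall the notion of solution used in \cite{chen2022hamilton,chen2026spherical}. Let
\begin{equation*}
\cQ^*:=\big\{\kappa\in\cH:\la\kappa,q\ra\ge0\text{ for every }q\in\cQ_2^\sS\big\}.
\end{equation*}
Let $\bar\xi$ be any regularization of $\xi$ in the sense of \cite[Definition~4.2]{chen2022hamilton}. We only use that $\bar\xi$ is Lipschitz on $\R_+^\sS$, that $\bar\xi(a)=\xi(a)$ when $|a|\le1$, and that $\bar\xi$ and $\bar\xi(\cdot+b)-\bar\xi$ are nondecreasing in every variable for each $b\in\R_+^\sS$. For $\kappa\in\cH$, set
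\begin{equation*}
\sfH(\kappa):=\inf\Big\{\int_0^1\bar\xi(p):p\in\cQ_2^\sS,\ p-\kappa\in\cQ^*\Big\}.
\end{equation*}
A continuous function $f$ is a viscosity subsolution if $\dr_t\phi\le\sfH(\dr_q\phi)$ at every local maximum of $f-\phi$ on $(0,\infty)\times\cQ_2^\sS$, for every smooth $\phi$. It is a supersolution if the reverse inequality holds at local minima, and a solution if it is both. Of the test function $\phi$, we only use its Fr\'echet differentiability relative to this domain.

By \cite[Theorem~4.7]{chen2022hamilton}, the Lipschitz solution is unique if the initial condition $\psi$ is $1$-Lipschitz for the $L^1$ norm and satisfies $\psi(q')\le\psi(q)$ whenever $q-q'\in\cQ^*$. That theorem is written for matrix-valued paths, and as in \cite{chen2026spherical} we use it in the diagonal setting. Its hypotheses hold here by Proposition~\ref{p.initial} and \eqref{e.support}.

For $\kappa\in\cH$, let $\psi^*(\kappa):=\sup_{q'\in\cQ_2^\sS}\{\la\kappa,q'\ra-\psi(q')\}$. This function is convex and lower semicontinuous, and by density the supremum can be restricted to $\cQ_\infty^\sS$. Since $K$ is compact, we have
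\begin{equation}
\label{e.hopf}
f(t,q)=\max_{p\in K}\Big\{\la p,q\ra-\psi^*(p)+t\int_0^1\xi(p)\Big\}.
\end{equation}
By Corollary~\ref{c.subgradient}, $f(0,\cdot)=\psi$. It is also clear from \eqref{e.hopf} that $f$ is convex and Lipschitz in $(t,q)$.

\begin{lemma}[The dual order]
\label{l.order}
The following holds.
\begin{enumerate}
\item If $p,p'\in\cQ_2^\sS$ and $p'-p\in\cQ^*$, then $\int_0^1\bar\xi(p')\ge\int_0^1\bar\xi(p)$.
\item If $\psi^*(\kappa)<\infty$, there is $p\in K$ with $p-\kappa\in\cQ^*$ and $\psi^*(p)=\psi^*(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $\bar\xi$ is smooth, by averaging $\bar\xi(\cdot+b)$ over small $b\in\R_+^\sS$. Define $B$ from $\bar\xi$ as in \eqref{e.secant}. Then $B(p,p')\in\cQ_\infty^\sS$, and the difference of the two integrals is $\la B(p,p'),p'-p\ra\ge0$.

For (2), let $\Theta(\kappa):=\inf\{\psi^*(p):p\in K,\ p-\kappa\in\cQ^*\}$, with $\inf\emptyset=+\infty$. This function is convex and bounded below by $-\psi(0)$. Since $K$ is compact and $\cQ^*$ is closed, it is lower semicontinuous, and the infimum is attained when it is finite. Its convex conjugate at $x\in\cH$ is
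\begin{equation*}
\sup_{p\in K}\big\{\la p,x\ra-\psi^*(p)\big\}+\sup_{\nu\in\cQ^*}\la-\nu,x\ra.
\end{equation*}
This equals $f(0,x)=\psi(x)$ if $x$ lies in the closed convex cone $\cQ_2^\sS$, and $+\infty$ otherwise. The Fenchel--Moreau theorem gives $\Theta=\psi^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
Let $t>0$ and $q\in\cQ_2^\sS$, let $\phi$ be a test function, and write $(a,\kappa):=(\dr_t\phi,\dr_q\phi)(t,q)$.

\step{Step 1: Subsolution.}
Suppose that $f-\phi$ has a local maximum at $(t,q)$, and let $p$ attain the maximum in \eqref{e.hopf} at this point. The corresponding affine function lies below $f$ and touches it at $(t,q)$, so its difference with $\phi$ also has a local maximum there. Varying $t$, and moving $q$ in the directions of $\cQ_2^\sS$, we find that $a=\int_0^1\xi(p)$ and $\kappa-p\in\cQ^*$. Every path $p'$ in the infimum defining $\sfH(\kappa)$ then satisfies $p'-p\in\cQ^*$. Part (1) of Lemma~\ref{l.order} yields $\sfH(\kappa)\ge a$.

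\step{Step 2: Supersolution.}
Suppose that $f-\phi$ has a local minimum at $(t,q)$. Since $f$ is convex, we have $f(t',q')\ge f(t,q)+a(t'-t)+\la\kappa,q'-q\ra$ on all of $\R_+\times\cQ_2^\sS$. Taking $t'=0$ gives
\begin{equation*}
\psi^*(\kappa)\le\la\kappa,q\ra+at-f(t,q).
\end{equation*}
Let $p$ be given by part (2) of Lemma~\ref{l.order}. Then $\la p,q\ra\ge\la\kappa,q\ra$ and $\int_0^1\xi(p)\ge\sfH(\kappa)$. Using this $p$ in \eqref{e.hopf}, we obtain
\begin{equation*}
f(t,q)\ge\la\kappa,q\ra-\psi^*(\kappa)+t\sfH(\kappa)\ge f(t,q)+t\big(\sfH(\kappa)-a\big).
\end{equation*}
Hence $a\ge\sfH(\kappa)$, and $f$ is the Lipschitz viscosity solution of \eqref{e.hj}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{aronow2026}
P.~M. Aronow and P.~Lopatto. Preprint on a quantitative proof of the Parisi formula, 2026. Cited after \cite{boursier2026,chen2026vector}.

\bibitem{aufchebi}
A.~Auffinger and W.-K. Chen. Free energy and complexity of spherical bipartite models. \emph{J. Stat. Phys.}, 157, 2014.

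\bibitem{bailee}
J.~Baik and J.~O. Lee. Free energy of bipartite spherical Sherrington--Kirkpatrick model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020.

\bibitem{barbier2019adaptive}
J.~Barbier and N.~Macris. The adaptive interpolation method for proving replica formulas. Applications to the Curie--Weiss and Wigner spike models. \emph{J. Phys. A}, 52, 2019.

\bibitem{bates2022free}
E.~Bates and Y.~Sohn. Free energy in multi-species mixed $p$-spin spherical models. \emph{Electron. J. Probab.}, 27, 2022.

\bibitem{boursier2026}
J.~Boursier and J.-C. Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. Preprint, arXiv:2610.18350, 2026.

\bibitem{brascamp1976}
H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

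\bibitem{chen2026vector}
H.-B. Chen, F.-H. Ho, and V.~Issa. Free energy of non-convex vector spin glasses. Preprint, arXiv:2610.18744, 2026.

\bibitem{chen2026ising}
H.-B. Chen, V.~Issa, and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. Preprint, arXiv:2606.16636, 2026.

\bibitem{chen2026convex}
H.-B. Chen, V.~Issa, and J.-C. Mourrat. The convex structure of the Crisanti--Sommers formula for multi-species spin glasses. Preprint, arXiv:2612.07384, 2026.

\bibitem{chen2025free}
H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with nonconvex interactions. \emph{Probab. Math. Phys.}, 6, 2025.

\bibitem{chen2026spherical}
H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. Preprint, arXiv:2609.32710, 2026.

\bibitem{chen2022hamilton}
H.-B. Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. \emph{Probab. Theory Related Fields}, pages 803--873, 2025. doi:10.1007/s00440-025-01386-5.

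\bibitem{chen2013aizenman}
W.-K. Chen. The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models. \emph{Electron. J. Probab.}, 18, 2013.

\bibitem{crisanti1992spherical}
A.~Crisanti and H.-J. Sommers. The spherical $p$-spin interaction spin glass model: the statics. \emph{Z. Phys. B}, 87, 1992.

\bibitem{glicksberg1952}
I.~L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.}, 3:170--174, 1952.

\bibitem{ho2026convergence}
F.-H. Ho. Convergence of the free energy of vector spin glasses with non-convex interactions. Preprint, arXiv:2609.39307, 2026.

\bibitem{interpolation2026}
Interpolation is all you need: mean-field spin-glasses beyond convexity. Preprint, arXiv:2612.24240, 2026.

\bibitem{mourrat2021nonconvex}
J.-C. Mourrat. Nonconvex interactions in mean-field spin glasses. \emph{Probab. Math. Phys.}, 2, 2021.

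\bibitem{mourrat2023free}
J.-C. Mourrat. Free energy upper bound for mean-field vector spin glasses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59, 2023.

\bibitem{pan}
D.~Panchenko. \emph{The Sherrington--Kirkpatrick model}. Springer, 2013.

\bibitem{pan.multi}
D.~Panchenko. The free energy in a multi-species Sherrington--Kirkpatrick model. \emph{Ann. Probab.}, 43, 2015.

\bibitem{subag2023tap2}
E.~Subag. TAP approach to multispecies spherical spin glasses II: the free energy of the pure models. \emph{Ann. Probab.}, 51, 2023.

\bibitem{tal.sph}
M.~Talagrand. Free energy of the spherical mean field model. \emph{Probab. Theory Related Fields}, 134:339--382, 2006.

\end{thebibliography}

\end{document}
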